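\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[A converse to almost purity]{A converse to almost purity and the number of roots in a mixed characteristic perfection}
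\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13B22, 13B40, 13D22, 14G45}
\keywords{Almost Cohen-Macaulay algebra, almost purity, perfectoid ring, uniform completion}

\begin{abstract}
Consider a ring with perfectoid completion that is integral over a Noetherian local ring. We show that a finite algebra over it has perfectoid uniform completion exactly when its generic fiber is locally injective over the base. In particular, the almost purity theorem has a converse. We then count the elements whose $p$-power roots must be adjoined, besides those of $p$, to a complete local domain of dimension $d$. An almost Cohen-Macaulay algebra is obtained from $d$ elements, which is optimal. A perfectoid one is obtained from $2d-2$ elements, which is optimal up to one. We also give a counterexample to the uncompleted form of the perfectoid Abhyankar lemma.
\end{abstract}

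\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rings are commutative, and $p$ is a fixed prime. A complete Noetherian local domain $R$ of mixed characteristic maps to a big Cohen-Macaulay algebra \cite{And2}, and the $p$-adic completion of its absolute integral closure $R^+$ is one \cite{Bha}. These algebras are enormous. In characteristic $p$ there is a small substitute: the perfect closure is almost Cohen-Macaulay \cite{RSS}, and its fraction field is generated by the $p$-power roots of a single separating system of parameters.

Ishizuka and Shimomoto \cite{IS}, following Roberts, imitate this in mixed characteristic. They adjoin the $p$-power roots of generators of the maximal ideal, take the integral closure in the generic fiber, and complete. The result is perfectoid. They state its almost Cohen-Macaulay property for normal $R$, with respect to an element that is only known to lie in the completion. The number of roots in their construction grows with the embedding dimension. We ask: \emph{which families of roots give a perfectoid ring, and how many are needed?}

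This leads to a general question. For a ring $B$, let $\wt B$ be the integral closure of the image of $B$ in $B[1/p]$. Suppose that $B$ is finite over a ring $P$ whose $p$-adic completion is perfectoid. There are two standard cases in which $\wh{\wt B}$ is again perfectoid. One is almost purity, where $P[1/p]\to B[1/p]$ is \'etale \cite{Sch,DK}. The other is Bhatt's theorem, where it is surjective \cite[Theorem 2.9.12]{Ked}. We call a finite map $P\to B$ \emph{locally injective} if the diagonal is open in $\Spec (B\otimes_PB)[1/p]$. This is a topological condition on the generic fiber. It holds in both cases above and for the normalization of a cusp, and it fails for $y\mapsto y^2$.

\begin{maintheorem}\label{main1}
Let $P$ be a $p$-torsion-free ring containing compatible $p$-power roots of $p$, such that $\wh P$ is perfectoid. Let $B$ be a finite $P$-algebra.
\begin{enumerate}
\item If $P\to B$ is locally injective, then $\wh{\wt B}$ is perfectoid.
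\item The converse holds if $P$ is integral over a Noetherian ring whose Jacobson radical contains $p$.
\item In the situation of (2), suppose that $P[1/p]$ is a normal domain and that $B$ is a domain containing $P$. Then $\wh{\wt B}$ is perfectoid if and only if $P[1/p]\to B[1/p]$ is \'etale.
\end{enumerate}
\end{maintheorem}

Now let $(R,\m,k)$ be a complete Noetherian local domain of mixed characteristic and dimension $d\ge2$, with $k$ perfect, and put $W=W(k)$. Let $\ff=(f_1,\dots,f_r)$ be elements of $\m$ such that $(p,\ff)$ is $\m$-primary. Choose compatible roots in $R^+$ and put
\[
R_j=R[p^{1/p^j},f_1^{1/p^j},\dots,f_r^{1/p^j}],\qquad
S_j=W[p^{1/p^j}][[t_1^{1/p^j},\dots,t_r^{1/p^j}]].
\]
Sending the roots of $t_i$ to those of $f_i$ gives finite maps $S_j\to R_j$. Let $R_\infty=\bigcup_jR_j$, and let $R_\infty^\nu$ be its normalization.

\begin{maintheorem}\label{main2}
Fix a system of parameters $p,x_2,\dots,x_d$ of $R$, and put $A=W[[x_2,\dots,x_d]]$.
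\begin{enumerate}
\item For any $\ff$, the ring $\wh{\wt R}_\infty$ is perfectoid if and only if $S_j\to R_j$ is locally injective for some $j$.
\item There is a nonzero $g\in\m$ with the following property. Take $s\ge0$ and nonzero $z_1,\dots,z_s\in\m$, and put
\[
\ff=(x_2,\dots,x_d,g,z_1,\dots,z_s),\qquad h=pgz_1\cdots z_s .
\]
Let $T$ be $\wt R_\infty$ or $R^\nu_\infty$. Then $\wh T$ is $(h)^{1/p^\infty}$-almost flat and almost faithful over $A$, and Frobenius on $T/pT$ is $(h)^{1/p^\infty}$-almost surjective. In particular, $r=d$ elements give an almost Cohen-Macaulay algebra.
\item If $R[1/p]$ is normal but not Cohen-Macaulay, then $d-1$ elements never suffice. Precisely, if $r=d-1$, then no nonzero element of $\wh{\wt R}_\infty$ has compatible $p$-power roots that annihilate $H^i_\m(\wh{\wt R}_\infty)$ for all $i<d$.
\item In (2) one can take $s=d-2$ and choose the $z_i$ so that $\wh{\wt R}_\infty$ is also perfectoid. Thus $r=2d-2$ elements suffice for both properties.
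\item For every $d\ge2$ there is a normal $R$ for which $\wh{\wt R}_\infty$ can be perfectoid only if $r\ge 2d-3$.
\end{enumerate}
\end{maintheorem}

Part (2) needs no normality assumption, and $h$ lies in $R$ itself. Since $T/pT=\wh T/p\wh T$, the parameters are already almost regular on $T$. Taking the $z_i$ to generate $\m$ therefore answers the opening question of \cite{IS}, for the normalization as well as for $\wt R_\infty$. Part (3) applies for every $d\ge4$, for example to the completed cone over $E\times\mathbb P^{d-3}$ with $E$ an elliptic curve over $W$.

The element $g$ in (2) is a primitive element of $R$ over $A$ that vanishes on the branch locus. One might expect roots of a discriminant in $A$ to serve equally well. Andr\'e's perfectoid Abhyankar lemma \cite{And1} says that they do if one completes before normalizing. Nakazato and Shimomoto \cite[Main Theorem 2]{NS} assert the same without completing first. We show in Theorem \ref{counter} that this assertion is false, even if one adjoins all roots of all elements of the base. Andr\'e's theorem is not affected.

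The closest earlier work on Main Theorem \ref{main1} is by Ishizuka \cite{Ish} and by Ishizuka and Navarro Chafloque \cite{IN}. They identify perfectoidization with a completed $p$-root closure in the semiperfectoid and \'etale cases, and \cite{IN} computes ramified examples in which it is larger. The proof of Main Theorem \ref{main2} (2) is close in spirit to Ma's proof of the direct summand theorem \cite{Ma}, where the flatness lemma replaces the Abhyankar lemma. The connectedness argument for (5) is borrowed from the theory of separating invariants \cite{DJ}.

\subsection*{Notation}
\begin{itemize}
\item $\wh B$ is the $p$-adic completion. Perfectoid rings are those of \cite[Definition 3.5]{BMS}.
\item $\eps$ ranges over the numbers $1/p^n$. A module is \emph{$(h)^{1/p^\infty}$-almost zero} if all $h^\eps$ kill it. An $A$-algebra $T$ is \emph{almost flat} if $\Tor_i^A(T,M)$ is almost zero for all $M$ and $i>0$. It is \emph{almost faithful} if $T\otimes_AM$ is not almost zero for any $M\ne0$. When no element is specified, ``almost'' refers to $h=p$.
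\item If $B$ contains compatible roots of $p$, we put $\varpi=p^{1/p}$ and write $F_B\colon B/\varpi\to B/p$ for the $p$-th power map.
\item A \emph{point} of $B$ is a map $x\colon B\to\OO_C$, where $C$ is a complete algebraically closed valued extension of $\mathbb Q_p$. For $b\in B[1/p]$ put $\|b\|=\sup_x|b(x)|$. The \emph{uniform completion} $B^u$ is the separated completion of $B[1/p]$ for this seminorm. The closed unit ball of such a ring $E$ is $E^\circ$.
\item For $b\in B$ we write $\delta b=b\otimes1-1\otimes b$.
\end{itemize}

\section{Preliminary Lemmas}

\begin{lemma}\label{ball}
Let $B$ be a ring containing compatible roots of $p$.
\begin{enumerate}
\item $\wh{\wt B}$ is a subring of $(B^u)^\circ$ containing the open unit ball. The same holds for $\wh B$ if $B$ is $p$-torsion-free and $F_B$ is injective.
\item The following are equivalent: $\wh{\wt B}$ is perfectoid; $F_{\wt B}$ is surjective; $F_{\wt B}$ is almost surjective; $B^u$ is a perfectoid Tate ring.
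\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $b\in B[1/p]\setminus\wt B$. There is a valuation of $B[1/p]$ which is at most $1$ on $B$ and exceeds $1$ on $b$. Then $p$ is a nonunit of its valuation ring $V$. Localizing $V$ at $\sqrt{pV}$ and dividing by $\bigcap_np^nV$ gives a point with $|b(x)|\ge1$. So $\|b\|<1$ implies $b\in\wt B$, and the first claim follows.

In the second case $B$ is $p$-root closed in $B[1/p]$ by \cite[(2.1.7.1)]{CS}. If $\|b\|<1$, then $p^{-\eps}b\in\wt B$ for some $\eps$. Hence $p^N(p^{-\eps}b)^n\in B$ for a fixed $N$ and all $n$. Thus $b^{p^m}\in B$ for large $m$, and $b\in B$.

(2): The map $F_{\wt B}$ is injective, so the first two conditions are equivalent by \cite[Lemma 3.10]{BMS}. To remove the word ``almost'' we argue as in \cite[\S4]{IS}. An equation $\varpi y=a^p+pb$ gives $y=z^p+\varpi^{p-1}b$, where $z=a/\varpi^{1/p}$ is integral. Treating $b$ in the same way gives $y\equiv(z+\varpi^{(p-1)/p}z')^p$ modulo $p$. This argument also applies to $(B^u)^\circ$, which is almost equal to $\wh{\wt B}$ by (1).
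\end{proof}

We use the following known results.

\begin{theorem}\label{facts}
Assume that all rings below contain compatible roots of $p$.
\begin{enumerate}
\item \textup{(Bhatt; \cite[Theorem 2.9.12 and Lemma 2.8.5]{Ked})} If $B^u$ is perfectoid and $I\subseteq B$ is an ideal, then $(B/I)^u$ is perfectoid. The map $B^u\to(B/I)^u$ is surjective, and almost surjective on unit balls.
\item \textup{(\cite[Proposition 6.18]{Sch})} A completed tensor product of perfectoid Tate rings over a perfectoid Tate ring is perfectoid.
\item \textup{(\cite[Corollary 7.3 and Theorem 7.4]{BS})} A $p$-complete quotient of a perfectoid ring has an initial map to a perfectoid ring, its perfectoidization. This map is surjective.
\item \textup{(Andr\'e's flatness lemma; \cite[Theorem 7.14 and its proof]{BS})} Let $P$ be perfectoid. For monic $F\in P[Y]$, the perfectoidization of the completion of $P[Y^{1/p^\infty}]/(F)$ is $p$-completely faithfully flat over $P$. There is a $p$-completely faithfully flat perfectoid $P$-algebra in which all monic polynomials split.
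\item \textup{(\cite[Theorem 3.7.4]{KL})} Perfectoid Tate rings are seminormal.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{locinj}
Let $B=P[b_1,\dots,b_n]$ be a finite $P$-algebra.
\begin{enumerate}
\item $P\to B$ is locally injective if and only if there is an idempotent $e\in(B\otimes_PB)[1/p]$ which maps to $1\in B[1/p]$ and for which each $e\,\delta b_i$ is nilpotent. The property passes to base changes and to quotients of $B$.
\item If $P[1/p]$ is a normal domain and $B\supseteq P$ is a domain, then $P\to B$ is locally injective if and only if $P[1/p]\to B[1/p]$ is \'etale.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal is the closed set defined by the $\delta b_i$, which gives (1). In (2), an \'etale map has open diagonal. Conversely, let $H$ be a strict henselization of $P[1/p]$ at a prime. It is a normal domain, and $B\otimes_PH$ is a product of reduced, torsion-free, finite local $H$-algebras $B_x$. The ring $B_x\otimes_HB_x$ is local, so the open diagonal is its whole spectrum. As the characteristic is zero, $B_x$ has generic degree one, and $B_x=H$ by normality. Thus $B[1/p]$ is finite, flat and unramified over the domain $P[1/p]$, hence \'etale.
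\end{proof}

\section{Uniform Completion of Locally Injective Algebras}

We first treat a base over which $B$ is a union of closed subschemes of $\Spec P$, and then descend.

\begin{proposition}\label{split}
Let $P$ be a $p$-torsion-free perfectoid ring containing compatible roots of $p$, and let $P\to B$ be finite and locally injective. Suppose there are ideals $\fq_1,\dots,\fq_m$ of $B$ such that each $P\to B/\fq_i$ is surjective and every prime of $B$ contains some $\fq_i$. Then $B^u$ is perfectoid.
\end{proposition}

\begin{proof}
Note that $P^u=P[1/p]$ by Lemma \ref{ball}. We use induction on $m$. The case $m=1$ is Theorem \ref{facts} (1). For $m>1$ put
\[
B_1=B/(\fq_1\cap\dots\cap\fq_{m-1}),\qquad B_2=B/\fq_m,\qquad B_3=B_1\otimes_BB_2 .
\]
The rings $E_i=B_i^u$ are perfectoid, by induction and Theorem \ref{facts} (1). Let $E=E_1\times_{E_3}E_2$, with the maximum norm. Every point of $B$ is a point of $B_1$ or of $B_2$, so $B^u$ embeds isometrically in $E$. The sequence of $p$-torsion-free modules
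\[
0\to E^\circ\to E_1^\circ\oplus E_2^\circ\to E_3^\circ\to0
\]
is almost exact, and stays so modulo $\varpi$ and modulo $p$. Frobenius is bijective on the last two terms, so $F_{E^\circ}$ is almost bijective. By Lemma \ref{ball} it now suffices to prove $B^u=E$.

Let $(u_1,u_2)\in E$. The map $P[1/p]\to E_2$ is surjective; let $J$ be its kernel. Subtracting an element of $P[1/p]$, we may assume $u_2=0$.

The ring $B\otimes_PB_2$ is a quotient of $B$. Lift the image of the idempotent of Lemma \ref{locinj} to an element $e\in B[1/p]$. If a point $x$ of $B$ kills $J$, then $x|_P$ determines a point $x'$ of $B_2$, and
\[
e(x)=1\ \text{ if }x=x',\qquad e(x)=0\ \text{ otherwise.}
\]
In particular $e=1$ in $E_2$. Write $u_1=(1-e)u_1+eu_1$.

The first summand is a limit in $E_1$ of elements of $(1-e)B[1/p]$. These vanish in $E_2$, so $((1-e)u_1,0)\in B^u$.

The second summand vanishes at every point $x$ of $B_1$ that kills $J$. Indeed, either $e(x)=0$, or $x$ is a point of $B_3$ and $u_1(x)=u_2(x)=0$. The quotient of $E_1$ by the closure of $JE_1$ is $E_1\mathbin{\wh\otimes}_{P[1/p]}E_2$. It is perfectoid by Theorem \ref{facts} (2), so its elements are detected by points. Hence $eu_1$ is a limit in $E_1$ of elements of $JB[1/p]$. These also vanish in $E_2$, so $(eu_1,0)\in B^u$.
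\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1} (1)]
Choose $\wh P\to P'$ as in the last sentence of Theorem \ref{facts} (4), and put $B'=B\otimes_PP'$. Generators $b_1,\dots,b_n$ of $B$ satisfy monic equations, which split over $P'$. The ideals $(b_1-a_1,\dots,b_n-a_n)$, with $a_i$ running through the roots of the $i$-th equation, satisfy the hypothesis of Proposition \ref{split}. So $(B')^u$ is perfectoid.

Let $D$ be the completion of $\wt B\otimes_PP'$. It is $p$-torsion-free, because each $P/p^n\to P'/p^n$ is flat. Since $F_P$ and $F_{P'}$ are bijective, $F_D$ is the base change of $F_{\wt B}$ along the faithfully flat map $P/p\to P'/p$. In particular $F_D$ is injective.

The ring $B'[1/p]$ has dense image in $D[1/p]$, and $B'$ and $D$ have the same points. Thus $(B')^u=D^u$, and $D$ is almost equal to its unit ball by Lemma \ref{ball} (1). It follows that $F_D$ is almost surjective. By faithful flatness so is $F_{\wt B}$, and Lemma \ref{ball} (2) finishes the proof.
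\end{proof}

\section{An Obstruction to the Surjectivity of Frobenius}

The converse rests on two observations. Two maps out of a ring with surjective Frobenius cannot be uniformly close unless they are equal. On the other hand, an integral element that vanishes along a subvariety of the generic fiber is uniformly small, as in the Schwarz lemma.

\begin{lemma}\label{rigid}
Let $\Omega$ be a domain of characteristic zero with a valuation $v\colon\Omega\setminus\{0\}\to\mathbb R_{\ge0}$ such that $v(p)>0$. Let $\alpha\ne\beta$ be ring maps $B\to\Omega$ with $v(\alpha u-\beta u)\ge1$ for all $u\in B$. Let $h\in B$ have compatible $p$-power roots on which $\alpha$ and $\beta$ agree, with $\alpha h\ne0$; we allow $h=1$. Then Frobenius on $B/pB$ is not $(h)^{1/p^\infty}$-almost surjective.
\end{lemma}

\begin{proof}
Put $\partial=\alpha-\beta$ and $\mu=\inf_uv(\partial u)$, so that $1\le\mu<\infty$. If $h^\eps u=a^p+pb$, then $\alpha(h^\eps)\,\partial u$ lies in the ideal generated by $(\partial a)^p$, $p\,\partial a$ and $p\,\partial b$. Hence
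\[
\eps\,v(\alpha h)+v(\partial u)\ge\min\{p\mu,\ v(p)+\mu\}.
\]
If this held for all $u$ and $\eps$, we would get $\mu\ge\min\{p\mu,v(p)+\mu\}$, which is absurd.
\end{proof}

\begin{lemma}\label{schwarz}
Let $(D,\n)$ be a regular local ring, and let $\fr\ne0$ be a prime generated by a regular sequence. Let $w\in D^+$ satisfy $\nu(w)\ge1$ for every extension $\nu$ of the valuation $\ord_\fr$. Then $v(w)\ge1$ for every extension $v$ of $\ord_\n$. If $p\notin\fr$, this applies to all $w\in D^+\cap\fr D^+[1/p]$.
\end{lemma}

\begin{proof}
Let $X^m+a_1X^{m-1}+\dots+a_m\in D[X]$ be the minimal polynomial of $w$. All its roots have $\nu\ge1$, so $a_i\in\fr^{(i)}=\fr^i\subseteq\n^i$. This forces $v(w)\ge1$. For the last claim, note that $\nu(p)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1} (2) and (3)]
Let $P$ be integral over the Noetherian ring $P_0$, and suppose that $P\to B$ is not locally injective. Put $G=B\otimes_PB$, and let $I=(\delta b_1,\dots,\delta b_n)$ be the ideal of the diagonal. In $\Spec G[1/p]$ the set $V(I)$ is constructible and not open, so it is not stable under generization. Hence there are primes $\fp\subset\fq$ of $G$ with $p\notin\fq$, $I\subseteq\fq$ and $I\not\subseteq\fp$.

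Let $D_0\subseteq G/\fp$ be the $P_0$-algebra generated by the $\delta b_i$, and let $I_0\ne0$ be the ideal that they generate. Then $D_0$ is a Noetherian domain with $p$ in its Jacobson radical, and $I_0$ lies in a prime not containing $p$. We claim that there is a map $D_0\to D$ to a regular local ring $(D,\n)$, and a principal prime $\fr$ of $D$, with
\[
p\in\n\setminus\fr,\qquad 0\ne I_0D\subseteq\fr .
\]

To see this, complete $D_0$ at a maximal ideal containing $\fq\cap D_0$. Then divide by a minimal prime contained in a prime over $\fq\cap D_0$. By flatness, $D_0$ embeds in the resulting complete local domain $D_1$. Choose $\fq_1\supseteq I_0D_1$ maximal among the primes not containing $p$, so that $\dim D_1/\fq_1=1$. Fix $0\ne z\in I_0$, and choose $\fp_1\subset\fq_1$ maximal among the primes not containing $z$. Then $\fq_1/\fp_1$ has height one, and $D_1/\fp_1$ has dimension two by catenarity. Take a resolution of $\Spec D_1/\fp_1$ \cite{Lip}, a point $\eta$ of it over $\fq_1$, and a closed point in the closure of $\eta$. Let $D$ be the local ring at that closed point, and let $\fr$ be the prime of $\eta$. It has height one, so it is principal. This proves the claim.

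As $G/\fp$ is integral over $D_0$, the map $D_0\to D$ extends to $G\to D^+$. We obtain distinct maps $\alpha,\beta\colon B\to D^+$ that are congruent modulo $\fr D^+$. They extend to $\wt B$, where $\alpha-\beta$ takes values in $D^+\cap\fr D^+[1/p]$. By Lemmas \ref{schwarz} and \ref{rigid}, Frobenius on $\wt B/p\wt B$ is not surjective. This proves (2), and (3) follows from Lemma \ref{locinj} (2).
\end{proof}

\begin{remark}
Some hypothesis is needed in (2). Let $P$ be the ring of continuous functions $\mathbb Z_p\to\OO_{\mathbb C_p}$, let $z\in P$ be the inclusion, and let $B=P[y]/(y^2-z^2)$. This algebra is not locally injective. By the non-archimedean Stone--Weierstrass theorem, $B^u$ is the ring of continuous $\mathbb C_p$-valued functions on two copies of $\mathbb Z_p$ glued at $0$. So $B^u$ is perfectoid.
\end{remark}

\section{Adjoining the Roots of a Primitive Element}

In this section we keep the notation of Main Theorem \ref{main2}. Put $A_j=A[p^{1/p^j},x_2^{1/p^j},\dots,x_d^{1/p^j}]$ and $A_\infty=\bigcup_jA_j$. Each $A_j$ is regular, $A_\infty$ is free over $A_j$, and $\wh A_\infty$ is perfectoid.

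\begin{construction}\label{const}
Choose $0\ne y\in R$ generating $\Frac R$ over $\Frac A$. Choose $0\ne c\in px_2\cdots x_dA$ such that $cR\subseteq A[y]$ and $A[y][1/c]$ is \'etale over $A$. Put $g=cy$. A monic equation for $y$ shows that a power of $g$ lies in $cA[g]$. Hence
\begin{equation}\label{etale}
A[g][1/g]=R[1/g].
\end{equation}
This ring is \'etale over $A$, and $p,x_2,\dots,x_d$ are units in it.

Let $F\in A[Y]$ be the minimal polynomial of $g$. Given nonzero $z_1,\dots,z_s\in\m$, choose $N$ and polynomials $G_i\in A[Y]$ with $g^Nz_i=G_i(g)$. Define
\[
Q_j=A_j[Y^{1/p^j},Z_1^{1/p^j},\dots,Z_s^{1/p^j}]/\bigl(F(Y),\,Z_1-G_1(Y),\dots,Z_s-G_s(Y)\bigr).
\]
Put $Q=\bigcup_jQ_j$ and $H=pYZ_1\cdots Z_s$. There are compatible maps $Q_j\to R_j$ sending $Y^{\eps}$ to $g^{\eps}$ and $Z_i^{\eps}$ to $(g^{\eps})^Nz_i^{\eps}$. The images of the $H^\eps$ generate the same ideal of $R_\infty$ as the $h^\eps$.

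Each $Q_j$ is free over the domain $Q_0=A[g]$, so $H$ is a nonzerodivisor. The ring $Q_j[1/H]$ arises from $Q_0[1/H]$ by extracting roots of units, so it is \'etale over $A$. Therefore the integral closure $Q_j^\nu$ of $Q_j$ in $Q_j[1/H]$ is a finite product of normal domains. One factor is the normalization of $R_j$. It follows that $R_\infty^\nu$ is the localization of $Q^\nu=\bigcup_jQ_j^\nu$ at a set of idempotents.
\end{construction}

\begin{proposition}\label{flat}
The perfectoidization $E$ of $\wh Q$ is $p$-completely flat over $A$. It is a subring of $\wh{Q^\nu}$, and $H^\eps\,\wh{Q^\nu}\subseteq E$ for all $\eps$.
\end{proposition}

\begin{proof}
Flatness follows by applying Theorem \ref{facts} (4) to $F$ and then to each $Z_i-G_i$. In particular $E$ is $p$-torsion-free. The map $\wh Q\to E$ is surjective, and $Q$ and $E$ have the same points. So $Q^u=E[1/p]$, and $E$ contains the open unit ball of $Q^u$ by Lemma \ref{ball}.

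Every point of $Q$ extends to its integral extension $Q^\nu$. Hence $Q^u$ is a closed subring of the reduced ring $(Q^\nu)^u$. The ring $E$, being the image of $\wh Q$, lies in $\wh{Q^\nu}$.

Let $u\in Q^\nu$. Since $Q[u]$ is a finite $Q$-submodule of $Q[1/H]$, there is $M$ with $H^Mu^n\in Q$ for all $n$. So $w=H^\eps u$ satisfies $w^n\in Q$ for all large $n$. Suppose that $m\ge1$ and $w^{2m},w^{3m}\in Q^u$. By seminormality, some $a\in Q^u$ has $a^2=w^{2m}$ and $a^3=w^{3m}$. Then $(a-w^m)^3=0$, so $w^m=a\in Q^u$. Descending induction on $m$ gives $w\in Q^u$.

By continuity, $H^\eps\,\wh{Q^\nu}\subseteq Q^u$. These elements have norm less than $1$, so they lie in $E$.
\end{proof}

\section{Proof of Main Theorem \ref{main2}}

\begin{proof}[Proof of (1)]
The ring $S_\infty=\bigcup_jS_j$ is integral over $S_0$ and has perfectoid completion, and $R_\infty$ is finite over it. By Main Theorem \ref{main1}, $\wh{\wt R}_\infty$ is perfectoid if and only if $S_\infty\to R_\infty$ is locally injective. A fixed finite subset of $R$ generates $R_j$ over $S_j$ for all $j\le\infty$, and $R_\infty\otimes_{S_\infty}R_\infty$ is the colimit of the rings $R_j\otimes_{S_j}R_j$. So the idempotent of Lemma \ref{locinj} exists at infinite level if and only if it exists at some finite level.
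\end{proof}

\begin{proof}[Proof of (2)]
Take $g$ from Construction \ref{const}. In this proof ``almost'' refers to $h$.

By Proposition \ref{flat}, $E/p^n\to Q^\nu/p^n$ is an almost isomorphism. Localizing shows that $R^\nu_\infty/p^n$ is almost flat over $A/p^n$. Since $Q\to E/p^n$ and $Q^\nu\to R_\infty^\nu$ are surjective, $Q\to R_\infty^\nu/p^n$ is almost surjective. This map factors through $\wt R_\infty/p^n$, which injects into $R_\infty^\nu/p^n$ because $\wt R_\infty$ is integrally closed in $\wt R_\infty[1/p]$.

So for either choice of $T$, the ring $T/p^n$ is almost flat over $A/p^n$ and is almost a quotient of $Q/p^n$. Frobenius is surjective on $Q/p$, hence almost surjective on $T/p$.

The ideal $\mathfrak a=\bigcup_\eps h^\eps T$ is the colimit of copies of $T$ along multiplication by the elements $h^{\eps-\eps/p}$. These maps kill almost zero modules, so $\mathfrak a/p^n\mathfrak a$ is flat over $A/p^n$. Then $\wh{\mathfrak a}$ is flat over $A$ by \cite[Tag 0912]{Sta}. Multiplication by $h^\eps$ on $\wh T$ factors through $\wh{\mathfrak a}$, so $\wh T$ is almost flat over $A$.

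A nonzero $A$-module contains a nonzero cyclic submodule, which surjects onto $k$. By almost flatness, it remains to see that $\wh T/\m_A\wh T$ is not almost zero. A real valuation of $R^+$ centered on its maximal ideal gives a point $x$ of $\wh T$ with $h(x)\ne0$. At this point $|\cdot|$ is bounded by a constant less than $1$ on $\m_A\wh T$. Hence $h^\eps\notin\m_A\wh T$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of (3)]
Here $p,\ff$ is a system of parameters, so we may take $\ff=(x_2,\dots,x_d)$. The degree of $\Frac R_j$ over $\Frac A_j$ is nonincreasing in $j$. Fix $j$ from which on it is constant. Then $R_\infty=R_j\otimes_{A_j}A_\infty$ is a free $R_j$-module. Fix a basis of it.

Since $A_\infty$ is normal, a discriminant $0\ne\Delta\in A_j$ satisfies $\Delta\wt R_\infty\subseteq R_\infty$. The coordinates of elements of $\wt R_\infty$ therefore lie in the finite $R_j$-module $R_j[1/p]\cap\Delta^{-1}R_j$. Hence $p^N\wt R_\infty\subseteq R_\infty$ for some $N$, and $p^N\wh{\wt R}_\infty\subseteq\wh R_\infty$.

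Let $\mathfrak b\subseteq R_j$ be the annihilator of $\bigoplus_{i<d}H^i_\m(R_j)$. We claim that $\mathfrak bR_j[1/p]$ is a proper ideal. Otherwise local duality gives $\Ext^i_A(R_j,A)[1/p]=0$ for $i>0$, so $R_j[1/p]$ is projective over $A[1/p]$. The normal $\mathbb Q$-algebra $R[1/p]$ is a direct summand of it, and would be Cohen-Macaulay.

Suppose $u\in\wh{\wt R}_\infty$ kills $H^i_\m(\wh{\wt R}_\infty)$ for $i<d$. For a coordinate map $\lambda$, the composite
\[
R_j\longrightarrow\wh{\wt R}_\infty\xrightarrow{\ u\ }\wh{\wt R}_\infty\xrightarrow{\ p^N\ }\wh R_\infty\xrightarrow{\ \lambda\ }R_j
\]
is multiplication by $\lambda(p^Nu)$, and it is zero on $H^i_\m$ for $i<d$. So $p^Nu$ lies in the closure of $\mathfrak bR_\infty$. Ideals of $R_j$ are closed, so the coordinates of $u^q$ lie in $\mathfrak b^qR_j[1/p]$.

If an element has such a $q$-th root $u$ for every $q=p^n$, its coordinates lie in $\bigcap_q\mathfrak b^qR_j[1/p]$. This intersection is zero by Krull's theorem, so the element is zero.
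\end{proof}

\begin{proof}[Proof of (4)]
Put $G=(R\otimes_{A[g]}R)[1/p]$. By \eqref{etale}, every irreducible component of $\Spec G$ not contained in the diagonal lies in $V(g)$. So it has dimension at most $d-2$.

For a prime $\fp$ outside the diagonal, the elements $z\in R[1/p]$ with $\delta z\in\fp$ form a proper $\mathbb Q$-subspace. Finitely many such subspaces do not cover $R[1/p]$. After scaling by powers of $p$, we can therefore choose nonzero $z_1,\dots,z_{d-2}\in\m$ successively so that the components of $V(\delta z_1,\dots,\delta z_i)$ not contained in the diagonal have dimension at most $d-2-i$.

For the resulting family, $(R\otimes_{S_0}R)[1/p]=G/(\delta z_1,\dots,\delta z_{d-2})$. The complement of the diagonal in its spectrum is a finite set of closed points. So $S_0\to R$ is locally injective, and (1) applies.
\end{proof}

\begin{proof}[Proof of (5)]
Let $k$ be algebraically closed, let $n=d-1$, and let $\ell\ne p$ be a prime. Put $R=W[[y_1,\dots,y_n]]^{\mu_\ell}$, where $\mu_\ell$ acts by scalars. By (1), we may suppose that $S_j\to R_j$ is locally injective. Put $q=p^j$, and let $C$ be an algebraic closure of $W[1/p]$.

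Embed $R^+$ in an algebraic closure of $\Frac C[[y]]$, and put
\[
\OO=C[[y]][f_1^{1/q},\dots,f_r^{1/q}]\supseteq R_j .
\]
This is a complete local domain of dimension $n$ with residue field $C$. The roots $f_i^{1/q}$ generate an extension of $p$-power degree of $\Frac(C[[y]]^{\mu_\ell})$. So the action of $\mu_\ell$ extends to $\OO$, fixing $R_j$.

The ring $D=\OO\mathbin{\wh\otimes}_C\OO$ is a complete local domain of dimension $2n$ \cite[7.5.7]{EGA}. Let $\n$ be its maximal ideal, let $\alpha,\beta\colon\OO\to D$ be the two inclusions, and let $I\subseteq\n$ be generated by the $r$ elements $\alpha(f_i^{1/q})-\beta(f_i^{1/q})$.

The maps $\alpha$ and $\beta$ agree on $S_j$ modulo $I$. Indeed, let $\mathfrak s$ be the kernel of $S_j\to\OO\to C$. The ring $S_j/\mathfrak s^N$ is finite over $W$, so it is generated by $p^{1/q}$ and the $t_i^{1/q}$. Thus the two maps agree modulo $I+\n^N$ for every $N$, and $I$ is closed.

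We obtain a map $(R_j\otimes_{S_j}R_j)[1/p]\to D/I$ sending the closed point into the diagonal. The diagonal is open and $D/I$ is local, so all of $V(I)$ maps into the diagonal. Modulo any prime containing $I$, the maps $\alpha$ and $\beta$ then agree on the monomials of degree $\ell$. Hence $\beta y=\zeta\,\alpha y$ there, for some $\zeta\in\mu_\ell$.

So $V(I)$ is the union of the closed sets $Z_\zeta=V(I,\ \beta y-\zeta\,\alpha y)$. Any two of them meet only in the closed point. Each has positive dimension, since it contains the graph of $\zeta$. The punctured spectrum of $D/I$ is therefore disconnected.

Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} says that an ideal with at most $\dim D-2$ generators in a complete local domain $D$ has connected punctured zero locus. Hence $r\ge2n-1=2d-3$.
\end{proof}

We have not closed the gap between (4) and (5).

\begin{question}
For $d\ge3$, do $2d-3$ elements always suffice to make $\wh{\wt R}_\infty$ perfectoid?
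\end{question}

\appendix
\section{The Abhyankar Lemma without Completion}

The obstruction of Section 4 also applies to normalizations, which need not be finite. Let $A_0=W[[a,b]]$, let $K=\Frac A_0$, and let $L$ be the splitting field of $Y^3+aY+b$ over $K$.

\begin{theorem}\label{counter}
Let $K'$ be any extension of $K$ generated by roots of elements of $K$. Let $A'$ and $B'$ be the normalizations of $A_0$ in $K'$ and $LK'$. For no nonzero $h\in A'$ with compatible $p$-power roots is Frobenius on $B'/pB'$ $(h)^{1/p^\infty}$-almost surjective.
\end{theorem}

\begin{proof}
Let $y_1,y_2,y_3=-y_1-y_2$ be the roots of the cubic. The normalization of $A_0$ in $L$ is $D=W[[y_1,y_2]]$, and $\Gal(L/K)$ is the symmetric group on the roots. Let $\rho$ be a $3$-cycle and $\tau$ a transposition.

Let $C$ be the algebraic closure of $W[1/p]$. Put $K_1=KC$ and $L_1=LC\subseteq\Frac C[[y_1,y_2]]$, so that $\Gal(L_1/K_1)=\Gal(L/K)$. The maximal abelian extension $M$ of $K_1$ contains $K'$ and meets $L_1$ in the quadratic subextension $K_2$. Hence
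\[
\Gal(L_1M/K_2)=\langle\rho\rangle\times\Gal(M/K_2).
\]
In particular $\rho$ acts on $B'$, fixes $A'$, and moves $y_1$.

Put $\fr=(y_1,y_2)D$. By Lemmas \ref{schwarz} and \ref{rigid}, it suffices to prove that $\nu(\rho u-u)\ge1$ for every $u\in B'$ and every extension $\nu$ of $\ord_\fr$. Such a $\nu$ is trivial on $C$, and on $L_1$ it is the order of vanishing at the origin.

Decompose $u$ into eigenvectors of the abelian group above. These are $C$-linear combinations of conjugates of $u$, so they are integral over $DC$. We are reduced to showing $\nu(u)\ge1$ for a nonzero eigenvector $u$, integral over $DC$, with $\rho u=\omega u$ and $\omega\ne1$.

Extend the character of $\Gal(M/K_2)$ on $u$ to $\Gal(M/K_1)$, and choose an eigenvector $\theta\in M^\times$ for the extension. Then $\theta^N\in K_1$ for some $N\ge1$, and $w=u/\theta$ lies in $L_1$, with $\rho w=\omega w$. The element $U=u^N=\theta^Nw^N$ lies in $L_1$ and is integral, so $U\in C[[y_1,y_2]]$. The function $\phi=\tau w/w$ satisfies
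\[
\phi^N=\tau U/U,\qquad \rho\phi=\omega^{-2}\phi\ne\phi .
\]
It has order zero. Its residue $\bar\phi\in C(y_1/y_2)$ is not fixed by $\rho$, so it is not constant. Thus $\bar\phi^N$ has degree at least $N$. It is also the quotient of the leading forms of $\tau U$ and $U$, which have degree $\nu(U)$. Therefore $\nu(U)\ge N$, and $\nu(u)\ge1$.
\end{proof}

\begin{remark}
Take $g=-4a^3-27b^2$, and let $K'$ be generated by compatible $p$-power roots of $p,a,b,g$. On each $W[p^{1/p^j}][[a^{1/p^j},b^{1/p^j}]][1/p]$, the element $g$ is a squarefree nonunit, because its two partial derivatives vanish together only in codimension two. Adjoining roots of $g$ therefore preserves normality of the generic fiber.

So $A'$ is the ring $\wt R_\infty$ for $R=A_0$ and $\ff=(a,b,g)$, and $\wh{A'}$ is perfectoid by Main Theorem \ref{main2} (1). The ring $A'$ is normal, $p$-adically Zariskian and integral over $A_0$, and $(p,g)A_0$ has height two. Also $g^{-1/p^\infty}A'=A'$, and $A'[1/pg]\to B'[1/pg]$ is finite \'etale.

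These are the hypotheses of \cite[Main Theorem 2]{NS}. Its first conclusion is that Frobenius on $B'/pB'$ is $(pg)^{1/p^\infty}$-almost surjective, which contradicts Theorem \ref{counter}. Main Theorem \ref{main2} (2) shows how to obtain an almost surjective Frobenius without completing: one extracts roots of a suitable primitive element of the extension.
\end{remark}

\end{document}
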